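\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\Roman*),nosep}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sa}{\mathrm{SA}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

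\title{\bfseries Simultaneous approximation along polynomials and the polynomial thickness of return-time sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glasscock proved that, for a suitable $N$, a typical point of a minimal nilsystem simultaneously approximates a $\delta$-dense set under the powers $T^f$, $f\equiv1\pmod N$. He deduced that typical return-time sets in minimal systems are multiplicatively thick in a coset of a congruence subsemigroup. We extend both theorems to every family $F$ of integer polynomials, in any number of variables, with a common complex zero. Let $N_s(F)$ be the least $N$ for which there is an identity $Nz=\sum_{p\in F}P_p(z+p(n))$ with integer polynomials $P_p$ of degree at most $s$. In a connected minimal nilsystem, a typical point approximates an $O(1/N_s(F))$-dense set along $F$, where $s$ and the implied constant depend only on the system. This rate is optimal, and it is new even for linear families. We deduce an inhomogeneous polynomial multiple recurrence theorem for minimal systems, whose hypothesis is necessary as well as sufficient for congruence classes of polynomials. We also answer three of Glasscock's questions.
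\end{abstract}

\section{Introduction}

Let $(X,T)$ be a \emph{system}, that is, a compact metric space with a homeomorphism. Fix $r\in\N=\{1,2,\dots\}$, write $n=(n_1,\dots,n_r)$, and let $F\subseteq\Z[n]$. A point $x$ \emph{simultaneously approximates $y$ along $F$} if for every finite $F'\subseteq F$ and every neighborhood $U$ of $y$, some $m\in\N^r$ satisfies $T^{p(m)}x\in U$ for all $p\in F'$. We denote the closed set of all such $y$ by $\sa(x,F)$. For $I\in\Z^r$, we write $\sa(x,F;I)$ for the closed subset of those $y$ for which, given any $Q\in\N$, one can also arrange that $m\equiv I\pmod Q$.

This paper concerns 1) the denseness of $\sa(x,F)$ in nilsystems; 2) the polynomial configurations in return-time sets of general minimal systems; and 3) the consequences for piecewise syndetic sets of integers.

\subsection{Simultaneous approximation along polynomial families}

A set $Y$ is \emph{$\delta$-dense in $Z$} if each point of $Z$ lies at distance at most $\delta$ from a point of $Y\cap Z$. Nilmanifolds carry a Riemannian metric, the choice of which affects only constants. For $N\geq2$ and $a$ coprime to $N$, consider the one-variable families
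\[
\cL_{N,a}=(N\Z+a)n\ \subseteq\ \cP_{N,a}=an+Nn\Z[n]\ \subseteq\ \cD_{N,a}=(N\Z+a)n+n^2\Z[n].
\]
Our starting point is Glasscock's theorem about the smallest of them.

\begin{theorem}[{\cite[Thm.~A]{Gla}}]\label{thm:G1}
Let $(X,T)$ be a minimal nilsystem.
\begin{enumerate}
\item For every $x\in X$ and $\delta>0$, there is $N$ such that $\sa(x,\cL_{N,a})$ is $\delta$-dense in $X$ for all $a$ coprime to $N$.
\item There is a residual set of points $x$ on which $N$ can be chosen as a function of $\delta$ alone.
\end{enumerate}
\end{theorem}

There, $N$ arises as a common period of many rational polynomial orbits. The theorem does not say which moduli work or how $N$ depends on $\delta$. We address these points, and pass to nonlinear families, by means of one algebraic invariant.

\begin{definition}
A non-empty family $F\subseteq\Z[n]\setminus\{0\}$ is \emph{admissible} if its members have a common zero in $\CC^r$. For $s\in\N$, its \emph{modulus of order $s$}, denoted $N_s(F)$, is the least $N\in\N$ for which there exist $p_1,\dots,p_k\in F$ and one-variable integer polynomials $P_1,\dots,P_k$ of degree at most $s$ such that
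\begin{equation}\label{eq:relation}
Nz=P_1\big(z+p_1(n)\big)+\dots+P_k\big(z+p_k(n)\big)\qquad\text{in }\Z[n,z].
\end{equation}
If there is no such $N$, then $N_s(F)=\infty$ and $1/N_s(F)=0$.
\end{definition}

Each of the three families above has modulus $N$ in every order (Lemma~\ref{lem:examples}). Identities like \eqref{eq:relation} are the \emph{algebraic relations} of Kuca \cite{Kuc}, who showed that their degrees determine the Weyl complexity of Bergelson, Leibman, and Lesigne \cite{BLL}. What matters here is their divisibility over $\Z$.

\begin{Maintheorem}\label{thm:A}
Let $(X,T)$ be a minimal nilsystem with $c$ connected components. There exist $s\in\N$, $C>0$, and a residual, $T$-invariant set $\Omega\subseteq X$ with the following property. Let $F$ be admissible, and let $I\in\Z^r$ and $j\in\Z$ satisfy $p(I)\equiv j\pmod c$ for all $p\in F$. For every $x\in\Omega$,
\[
\sa(x,F;I)\ \text{ is }\ \frac{C}{N_s(F)}\text{-dense in the component of }T^jx.
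\]
If $j=0$, then moreover $x\in\sa(x,F;I)$.
\end{Maintheorem}

The congruence is unavoidable, since the points $T^{p(m)}x$ must share a component, and it is vacuous when $X$ is connected. The constants do not depend on the size of $F$ or on the degrees of its members. In particular, Theorem~\ref{thm:G1}~(II) holds with $\cD_{N,a}$ in place of $\cL_{N,a}$, and it holds for \emph{every} multiple $N\geq2$ of $c$ with $N\geq C/\delta$. Lemma~\ref{lem:weyl} gives a matching lower bound of $1/(2N_s(F))$ in the Weyl system on $\T^s$.

Our second result strengthens Theorem~\ref{thm:G1}~(I) and shows that the residual set in Theorem~\ref{thm:A} is needed.

\begin{Maintheorem}\label{thm:B}\leavevmode
\begin{enumerate}
\item Let $(X,T)$ be a minimal nilsystem, $x\in X$, and $\delta>0$. There is $N\geq2$ such that for all $t\in\Z$ and all $a$ coprime to $N$, the set $\bigcup_{I=1}^N\sa(T^tx,\cP_{N,a};I)$ is $\delta$-dense in $X$.
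\item There is a minimal nilsystem on $\T^2$ in which, for every $N\geq2$, some point $x=(x_1,x_2)$ satisfies $\sa(x,\cL_{N,1})\subseteq\{x_1\}\times\T$.
\end{enumerate}
\end{Maintheorem}

Thus the modulus can be chosen uniformly along each orbit, but not uniformly on $X$. This answers \cite[Question~6.6]{Gla} positively and \cite[Question~6.5]{Gla} negatively.

\subsection{Polynomial thickness of return-time sets}

Write $R(x,U)=\{m\in\Z\mid T^mx\in U\}$ and $\N_{N,1}=\{1,N+1,2N+1,\dots\}$. Using the topological characteristic factors of Glasner, Huang, Shao, Weiss, and Ye \cite{GHSWY}, Glasscock obtained the following.

\begin{theorem}[{\cite[Thm.~B]{Gla}}]\label{thm:G2}
Every minimal system has a residual, invariant set $\Omega$ with this property: given a non-empty, open $U$, there is $N$ such that each $x\in\Omega$ admits $I\in\{1,\dots,N\}$ for which every finite subset of $\N_{N,1}$ is dilated into $R(x,U)$ by some element of $I\N_{N,1}$.
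\end{theorem}

The theorem is inhomogeneous, in that $x$ need not lie in $U$, and a single $N$ serves for configurations of all lengths.

Polynomial recurrence in minimal systems has advanced considerably in recent years. Qiu \cite{Qiu} proved that the infinite-step pro-nilfactor is characteristic for polynomial configurations. He deduced that, in totally minimal systems, typical points have dense orbits along tuples of independent polynomials. His structure theorem was refined by Glasscock, Koutsogiannis, Le, Moreira, Richter, and Robertson \cite{GKLMRR} and by Kousek \cite{Kou}. Ouyang, Qiu, and Ye \cite{OQY} proved that, when $T^k$ is minimal, an open set returns to itself along any polynomials vanishing at $0$ at a time in any prescribed class modulo $k$. To our knowledge, none of this work provides a polynomial version of Theorem~\ref{thm:G1} or~\ref{thm:G2}.

\begin{Maintheorem}\label{thm:C}
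Every minimal system $(X,T)$ has a residual, $T$-invariant set $\Omega$ with the following properties.
\begin{enumerate}
\item Let $U\subseteq X$ be non-empty and open. There exist $c,s,N_0\in\N$ and a continuous map $\iota:X\to\Z/c\Z$ with $\iota(Tx)=\iota(x)+1$ such that the following holds. Let $x\in\Omega$, let $F$ be finite and admissible with $N_s(F)\geq N_0$, and let $I\in\Z^r$ satisfy $p(I)\equiv-\iota(x)\pmod c$ for all $p\in F$. For every $Q\in\N$, there is $m\in\N^r$ with
\[
m\equiv I\pmod Q\qquad\text{and}\qquad\{p(m)\mid p\in F\}\subseteq R(x,U).
\]
\item If $(X,T)$ is totally minimal, then $c=1$ in (I). Moreover, $x\in\sa(x,F;I)$ for all $x\in\Omega$, all admissible $F$, and all $I\in\Z^r$.
\end{enumerate}
\end{Maintheorem}

To recover Theorem~\ref{thm:G2}, take any multiple $N\geq\max(2,N_0)$ of $c$, take $I\in\{1,\dots,c\}$ congruent to $-\iota(x)$, and let $F\subseteq\cL_{N,1}$ and $Q=IN$. (The non-invertible case then follows through the natural extension, as in \cite[Sec.~5.3]{Gla}.) The same $N$ and $I$ now work for all finite sets of polynomials with $p(0)=0$ and $p'(0)\equiv1\pmod N$. The recurrence in (II) was known for polynomials vanishing at $0$ \cite{OQY} and for families $\{p,2p,\dots,kp\}$ \cite[Thm.~D]{GKLMRR}. In one variable, (II) covers any polynomials with a non-constant common factor.

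For congruence classes of polynomials, the condition on the modulus is exactly the right one. Call $A\subseteq\Z$ \emph{$F$-thick} if for every finite $F'\subseteq F$, there is $m\in\N^r$ with $\{p(m)\mid p\in F'\}\subseteq A$.

\begin{Maintheorem}\label{thm:D}
Let $F_1,F_2,\dots$ be admissible families, each a coset of an additive subgroup of $\Z[n]$. The following are equivalent.
\begin{enumerate}
\item For every $s\in\N$, $N_s(F_k)\to\infty$ as $k\to\infty$.
\item For every totally minimal system and every non-empty, open $U$, if $k$ is large enough, then $R(x,U)$ is $F_k$-thick for a residual set of points $x$.
\end{enumerate}
\end{Maintheorem}

\subsection{A combinatorial application}

The refinement of van der Waerden's theorem in \cite[Thm.~D]{Gla} finds long intervals of integers $b$ from which a dilate of $\{1,N+1,\dots,kN+1\}$ lands in a given piecewise syndetic set. Here is its polynomial counterpart.

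\begin{Maintheorem}\label{thm:E}
Let $A\subseteq\Z$ be piecewise syndetic. There exist $c,s,N_0\in\N$ with the following property. Let $F$ be finite and admissible with $N_s(F)\geq N_0$. Suppose that for each $j\in\Z$, some $I\in\Z^r$ satisfies $p(I)\equiv j\pmod c$ for all $p\in F$. Then
\[
\big\{b\in\Z\ \big|\ \exists m\in\N^r,\ \forall p\in F,\ b+p(m)\in A\big\}
\]
contains arbitrarily long intervals. This applies to all finite $F\subseteq\cD_{N,1}$ whenever $N$ is a sufficiently large multiple of $c$.
\end{Maintheorem}

\subsection{Organization of the paper}

Section~\ref{sec:families} converts a large modulus into a linear functional on polynomials. Section~\ref{sec:orbits} gives explicit generators for the Lie algebra of a polynomial orbit closure. These are combined in Section~\ref{sec:nil}. The main idea is to base the orbit at the approximated point $y$ instead of at $x$. Seen from $y$, the orbits that return exactly to $y$ form a group, so it suffices to exhibit one such orbit in each layer of a central series. Theorems~\ref{thm:C}, \ref{thm:D}, and~\ref{thm:E} are proved in Section~\ref{sec:return}. Section~\ref{sec:open} answers a third question from \cite{Gla} and records what remains open.

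\section{Polynomial families and typical points}\label{sec:families}

\subsection{The modulus of a family}

If $F'\subseteq F$, then $N_s(F')\geq N_s(F)$. Also, evaluating \eqref{eq:relation} at a common zero of $F$ gives
\begin{equation}\label{eq:sum}
P_1(z)+\dots+P_k(z)=Nz.
\end{equation}

\begin{lemma}\label{lem:examples}
Let $s\in\N$.
\begin{enumerate}
\item If $A\subseteq\Z\setminus\{0\}$ and $|A|\geq2$, then $N_s(\{an\mid a\in A\})=\gcd(A-A)/\gcd A$.
\item If $N\geq2$ and $\gcd(a,N)=1$, then $N_s(\cL_{N,a})=N_s(\cP_{N,a})=N_s(\cD_{N,a})=N$.
\item If an admissible $F$ lies in a coset $q+\mathfrak a$ of an ideal of $\Z[n]$, then $N_s(F)$ is at least the order of $q$ in the additive group $\Z[n]/(\mathfrak a+\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M$ for the coefficient on the left of \eqref{eq:relation}.

(I) Passing to homogeneous parts of degree one, we see that an identity exists exactly when there are integers $b_a$, almost all zero, with $\sum b_a=M$ and $\sum b_aa=0$. For a fixed $a_0\in A$, this says that $g=\gcd(A-A)$ divides $Ma_0$. The least such $M$ is $g/\gcd(a_0,g)=g/\gcd A$.

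(II) Suppose that all $p_i\in\cD_{N,a}$. Differentiating \eqref{eq:relation} in $n$ at the origin gives $\sum p_i'(0)P_i'(0)=0$, while $\sum P_i'(0)=M$ by \eqref{eq:sum}. Hence $N\mid aM$, and $N_s(\cD_{N,a})\geq N$. By (I), $N_s(\cL_{N,a})=N$.

(III) Setting $z=-q$ gives $-Mq=\sum P_i(p_i-q)\in\mathfrak a+\Z$.
\end{proof}

The number in (I) is the one found for circle rotations in \cite[Lemma~4.1]{Gla}. For nonlinear families, the order $s$ matters. The family $F=\{n^2-n,\,n^2,\,n^2+n\}$ has $N_1(F)=\infty$, as the coefficient of $n^2$ shows, but $N_2(F)\leq2$ because
\[
2z=2(z+n^2)+2(z+n^2)^2-(z+n^2+n)^2-(z+n^2-n)^2.
\]

\begin{lemma}\label{lem:dual}
Let $F$ be admissible and $q\in F$. Let $N=N_s(F)$ if this is finite, and let $N\in\N$ be arbitrary otherwise. There is a linear map $\psi:\R[n,z]\to\R$ that vanishes on $\R[z]$ and satisfies
\[
\psi(-q)\in\tfrac1N+\Z,\qquad\psi\big((z+p-q)^l\big)\in\Z\quad(p\in F,\ 1\leq l\leq s).
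\]
\end{lemma}

\begin{proof}
Let $L\leq\Z[n,z]$ be the additive group generated by $\Z[z]$ and the polynomials $(z+p-q)^l$ with $p\in F$ and $l\leq s$. We claim that $q$ has order $N_s(F)$ modulo $L$.

Substituting $z-q$ for $z$ in an identity $Mz=\sum_pP_p(z+p)$ with $\deg P_p\leq s$ shows that $Mq\in L$. Conversely, suppose that $Mq=R(z)+\sum_pP_p(z+p-q)$ with $\deg P_p\leq s$. Comparing degrees in $z$ gives $\deg R\leq s$, so $R$ can be absorbed into $P_q$. Substituting $z+q$ for $z$ then gives $Mz=M(z+q)-\sum_pP_p(z+p)$. This proves the claim.

Since $\T=\R/\Z$ is divisible, there is a homomorphism $\chi:\Z[n,z]\to\T$ that vanishes on $L$ and has $\chi(-q)=1/N$. Define $\psi$ on each monomial to be a real lift of the value of $\chi$, choosing the lift $0$ on $1,z,z^2,\dots$.
\end{proof}

\subsection{From open sets to typical points}

For a system $(X,T)$, an open set $U$, a finite $F\subseteq\Z[n]$, $I\in\Z^r$, and $Q\in\N$, define the open set
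\[
O(U,F,I,Q)=\bigcup_{\substack{m\in\N^r\\ m\equiv I\ (\mathrm{mod}\ Q)}}\ \bigcap_{p\in F}T^{-p(m)}U.
\]
Let $\cR(F;I)$ be the set of pairs $(x,y)$ such that $x\in\overline{O(U,F,I,Q)}$ for all open $U\ni y$ and all $Q$. It is closed and $T\times T$-invariant. The next lemma is a standard category argument. It stands in for the theorem of Akin and Glasner \cite{AG} on prolongations that is used in \cite{Gla}.

\begin{lemma}\label{lem:baire}
Fix a countable base $\mathcal U$ for $X$. There is a residual, $T$-invariant set $\Omega\subseteq X$ such that
\[
\Omega\cap\overline{O(U,F,I,Q)}\subseteq O(U,F,I,Q)
\]
for all $U\in\mathcal U$ and all $F,I,Q$ as above. In particular, if $x\in\Omega$ and $(x,y)\in\cR(F;I)$, then $y\in\sa(x,F;I)$.
\end{lemma}

\begin{proof}
The boundary of an open set is closed and nowhere dense. Remove from $X$ the boundaries of these countably many open sets, together with their images under all powers of $T$.
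\end{proof}

This is the set $\Omega$ in Theorems~\ref{thm:A} and~\ref{thm:C}.

\section{Polynomial orbits in nilmanifolds}\label{sec:orbits}

\subsection{Rational structures and equidistribution}\label{sec:facts}

Let $G$ be a connected, simply connected, nilpotent Lie group with Lie algebra $\fg$ and lattice $\Gamma$. The $\Q$-span $\fg_\Q$ of $\log\Gamma$ is a rational form of $\fg$, and $G_\Q=\exp\fg_\Q$ is a subgroup. Subspaces and linear functionals are \emph{rational} if they are defined over this form. We use the following standard facts. For the first three, see \cite[Ch.~5]{CG}.
\begin{enumerate}[label=(N\arabic*)]
\item If $\fh$ is a rational subalgebra, $H=\exp\fh$, and $\sigma\in G_\Q$, then $\Delta=H\cap\sigma\Gamma\sigma^{-1}$ is a lattice in $H$, and $\log\Delta$ spans $\fh\cap\fg_\Q$ over $\Q$. The orbit $H\sigma\Gamma\cong H/\Delta$ is a compact submanifold of $G/\Gamma$.
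\item For each $\sigma\in G_\Q$, there is a full additive lattice $\Lambda\subseteq\fg_\Q$ with $\exp\Lambda\subseteq\sigma\Gamma\sigma^{-1}$.
\item $\Gamma$ has finite index in any group generated by $\Gamma$ and finitely many elements of $G_\Q$.
\item If $W\subseteq\fg_\Q$ is closed under rational scalars and generates the $\Q$-Lie algebra $\fk_\Q$, then $\exp W$ generates the group $\exp\fk_\Q$.
\end{enumerate}
Fact (N4) follows by descending induction along the lower central series of $\fk_\Q$, since iterated group commutators agree with iterated brackets modulo the next term.

We also need Leibman's equidistribution criterion, stated here in combination with Weyl's theorem.

\begin{theorem}[{cf.\ \cite[Thms.~A, B]{Lei2}}]\label{thm:leibman}
Let $\Delta$ be a lattice in a connected, simply connected, nilpotent Lie group $H$, and let $\Psi:\R^r\to H$ be such that $\log\Psi$ is a polynomial. Suppose that $\eta\circ\Psi\notin\R+\Q[n]$ for every non-zero continuous homomorphism $\eta:H\to\R$ with $\eta(\Delta)\subseteq\Z$. Then $\{\Psi(m)\Delta\mid m\in\N^r\}$ is dense in $H/\Delta$.
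\end{theorem}

\subsection{Generators for an orbit closure}

Let $V\subseteq\fg$ be a rational subspace. Call $v\in V$ \emph{irrational in $V$} if $\lambda(v)\notin\Q$ for every non-zero rational functional $\lambda$ on $V$. Every $\xi\in\fg$ can be written as $\zeta+v$ with $\zeta\in\fg_\Q$ and $v$ irrational in some $V$: let $\zeta+V$ be a rational affine subspace of least dimension through $\xi$.

Given $\zeta\in\fg_\Q$, put $D=\ad\zeta$. For a finite set $E\subseteq\Z[n]$, a vector $w\in\fg$, and a linear map $\varphi:\R[n]\to\R$ with $\varphi(1)=0$, define
\begin{equation}\label{eq:A}
A(\varphi,w)=\Big(\sum_{l\geq1}\frac{\varphi(f^l)}{l!}\,D^{l-1}w\Big)_{f\in E}\in\fg^E.
\end{equation}
The sum is finite because $D$ is nilpotent. If $\kappa_\nu$ extracts the coefficient of the monomial $n^\nu$, then $A(\varphi,w)=\sum_{\nu\neq0}\varphi(n^\nu)A(\kappa_\nu,w)$, with finitely many non-zero terms. Therefore the vectors $A(\varphi,w)$ with $w\in V$ generate a rational subalgebra $\fh\subseteq\fg^E$. Put $H(E,\zeta,V)=\exp\fh$.

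\begin{theorem}\label{thm:orbit}
Let $\zeta\in\fg_\Q$, let $v$ be irrational in $V$, and let $E\subseteq\Z[n]$ be a finite set with a common zero in $\CC^r$. For all $I\in\Z^r$ and all $Q\in\N$ with $\exp(Q\zeta)\in\Gamma$, the closure of
\[
\Big\{\big(\exp(f(m)(\zeta+v))\Gamma\big)_{f\in E}\ \Big|\ m\in\N^r,\ m\equiv I\pmod Q\Big\}
\]
is the orbit of the point $o=\big(\exp(f(I)\zeta)\Gamma\big)_{f\in E}$ under $H=H(E,\zeta,V)$.
\end{theorem}

Polynomial orbits of the diagonal were studied by Leibman \cite{Lei4}. Interpolating the iterates to real times and taking logarithmic derivatives, as we do next, is a device used by Ouyang, Qiu, and Ye \cite{OQY} in their inductive proof that such orbit closures are connected. We need explicit generators, and we need them at every base point.

\begin{proof}
Define $\Phi(t)=\exp(t(\zeta+v))\exp(-t\zeta)$ for $t\in\R$ and $\Psi(u)=\big(\Phi(f(u))\big)_{f\in E}$ for $u\in\R^r$. If $m\equiv I\pmod Q$, then $f(m)\equiv f(I)\pmod Q$, so the point indexed by $m$ is $\Psi(m)o$.

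We first show that $\Psi$ takes values in $H$. The left logarithmic derivative of $\Phi$ is $\Phi(t)^{-1}\Phi'(t)=e^{tD}v$. Hence, for fixed $u$, that of $t\mapsto\Psi(tu)$ is
\begin{equation}\label{eq:logder}
\Big(\big(\tfrac{d}{dt}f(tu)\big)\,e^{f(tu)D}v\Big)_{f\in E}=A(\varphi_t,v),\qquad\text{where }\varphi_t(g)=\tfrac{d}{dt}g(tu).
\end{equation}
This lies in $\fh$, so $\Psi(0)^{-1}\Psi(u)\in H$. By the Baker--Campbell--Hausdorff formula, the map $u\mapsto\log\big(\Psi(0)^{-1}\Psi(u)\big)$ is a polynomial. It sends $\R^r$ into $\fh$, and so it sends $\CC^r$ into $\fh\otimes\CC$. Since $\Phi(0)$ is the identity, its value at a common zero of $E$ is the real vector $-\log\Psi(0)$. Thus $\Psi(0)\in H$, and so $\Psi(u)\in H$ for all $u\in\R^r$.

By (N1), $Ho\cong H/\Delta$ is compact, where $\Delta$ is the stabilizer of $o$ in $H$. Let $\eta:H\to\R$ be a non-zero continuous homomorphism with $\eta(\Delta)\subseteq\Z$. Its differential $d\eta$ is rational and vanishes on $[\fh,\fh]$. Integrating \eqref{eq:logder} over $[0,1]$ gives
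\[
\eta(\Psi(u))-\eta(\Psi(0))=\sum_{\nu\neq0}u^\nu\,d\eta\big(A(\kappa_\nu,v)\big).
\]
The maps $w\mapsto d\eta(A(\kappa_\nu,w))$ are rational functionals on $V$. They are not all zero, because the vectors $A(\kappa_\nu,w)$ generate $\fh$. Since $v$ is irrational in $V$, it follows that $\eta\circ\Psi\notin\R+\Q[n]$. This property survives the substitution $u\mapsto I+Qu$. We may assume that $I\in\N^r$, and Theorem~\ref{thm:leibman} applied to $u\mapsto\Psi(I+Qu)$ finishes the proof.
\end{proof}

\subsection{Coordinates on a minimal nilsystem}\label{sec:model}

Let $(X,T)$ be a minimal nilsystem with $c$ components, and let $x_0\in X$. By \cite[Sec.~1.11]{Lei1}, $X$ embeds smoothly in some $G/\Gamma$ as in Section~\ref{sec:facts}, with $T$ acting as translation by an element $\exp\xi$ of $G$. After conjugating $\Gamma$, we may assume that $x_0$ is the identity coset. Write $\xi=\zeta+v$ with $\zeta\in\fg_\Q$ and $v$ irrational in $V$, and put $D=\ad\zeta$.

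Let $\fk$ be the Lie algebra generated by $V,DV,D^2V,\dots$, and let $K=\exp\fk$. The algebra $\fk$ is rational and $D$-invariant, so it contains all brackets of elements of $\R\zeta+\fk$. Consequently $\exp(t\zeta)$ normalizes $K$, and
\begin{equation}\label{eq:coset}
K\exp(t\zeta)=\exp(t\zeta+\fk)\qquad(t\in\R).
\end{equation}
Put $o_j=\exp(j\zeta)\Gamma$ and $X_j=Ko_j$. The sequence $(o_j)_{j\in\Z}$ is periodic by (N2). For $r=1$ and $E=\{n\}$, we have $H(E,\zeta,V)=K$, so Theorem~\ref{thm:orbit} and minimality give $X=\bigcup_jX_j$. The $X_j$ are finitely many compact, connected $K$-orbits, and so they are the components of $X$. By \eqref{eq:coset}, $TX_j=X_{j+1}$. Hence $X_j=X_0$ exactly when $c\mid j$.

Since $X_c=X_0$, there is $\gamma\in\Gamma\cap K\exp(c\zeta)$. The vector $\zeta_*=c^{-1}\log\gamma$ satisfies
\begin{equation}\label{eq:zetastar}
\zeta_*\in\zeta+\fk_\Q,\qquad\exp(c\zeta_*)\in\Gamma,\qquad X_j=K\exp(j\zeta_*)\Gamma.
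\end{equation}

\begin{lemma}\label{lem:generic}
For a dense set of $h\in K$, the vector $\Ad(h^{-1})\xi-\zeta_*$ is irrational in $\fk$.
\end{lemma}

\begin{proof}
Put $v_h=\Ad(h^{-1})\xi-\zeta\in\fk$. As $\zeta_*-\zeta\in\fk_\Q$, it suffices to prove the statement for $v_h$. Let $L$ be the space of rational functionals $\lambda$ on $\fk$ for which $h\mapsto\lambda(v_h)$ is a rational constant. If $\lambda\in L$, then $\lambda(v)\in\Q$. Hence $\lambda$ vanishes on $V$, and the constant is zero.

Let $\lambda\in L$ and $w\in\fk_\Q$. Differentiating $t\mapsto\lambda(v_{h\exp(tw)})$ at $t=0$ gives $\lambda([w,\zeta+v_h])=0$, that is,
\[
\lambda([w,v_h])=\lambda(Dw)\in\Q\qquad\text{for all }h\in K.
\]
Thus $\lambda\circ\ad w\in L$, and its constant $\lambda(Dw)$ is zero. The common kernel of $L$ is therefore an ideal of $\fk$ that contains $V$ and $D\fk$. It equals $\fk$, so $L=\{0\}$.

It follows that for each non-zero rational $\lambda$ and each $b\in\Q$, the set $\{h\mid\lambda(v_h)=b\}$ is the zero set of a non-zero polynomial in $\log h$. The union of these countably many sets is meager.
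\end{proof}

Put $D_*=\ad\zeta_*$, and fix $s\in\N$ with $D_*^s\fk=0$. Fix also a lattice $\Lambda\subseteq\fg_\Q$ with $\exp\Lambda\subseteq\Gamma$. By Engel's theorem over $\Q$, there is a basis $w_1,\dots,w_d$ of $\fk_\Q$ such that the spaces $\fk_i=\operatorname{span}_\R(w_i,\dots,w_d)$ satisfy $[\R\zeta+\fk,\fk_i]\subseteq\fk_{i+1}$, where $\fk_{d+1}=0$. The groups $K_i=\exp\fk_i$ are normal in $K$, and $K_i/K_{i+1}$ is central in $K/K_{i+1}$. Multiplying the $w_i$ by a positive integer and using (N2), we arrange that
\begin{equation}\label{eq:scaling}
\tfrac1{l!}D_*^{l-1}w_i\in\Lambda\quad(1\leq l\leq s),\qquad\exp(w_i)o_j=o_j\quad(j\in\Z).
\end{equation}

\begin{lemma}\label{lem:dense}
There is $C_1>0$ with the following property. Let $o\in X$ be fixed by every $\exp(w_i)$, let $N\in\N$, and let $\theta\in\frac1N+\Z$. Let $\Sigma\leq K$ be a subgroup that contains, for each $i$, an element $\sigma_i\in\exp(\theta w_i)K_{i+1}$. Then for every $k\in K$, the set $k\Sigma o$ is $C_1/N$-dense in $Ko$.
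\end{lemma}

\begin{proof}
Let $\Delta$ be the stabilizer of $o$ in $K$, and let $h\in K$. We claim that for each $1\leq i\leq d+1$, there are $\sigma\in\Sigma$, $\gamma\in\Delta$, $g\in K_i$, and $t_1,\dots,t_{i-1}\in[-1/N,1/N]$ with
\[
k\sigma\gamma=\exp(t_1w_1)\cdots\exp(t_{i-1}w_{i-1})\,g\,h.
\]
For $i=1$, take $\sigma$ and $\gamma$ trivial and $g=kh^{-1}$. Given the claim for some $i\leq d$, write $g\in\exp(\tau w_i)K_{i+1}$. Since $\Z\theta+\Z=\frac1N\Z$, there are integers $a,b$ such that $t_i=\tau+a\theta+b$ satisfies $|t_i|\leq1/N$. Replace $\sigma$ by $\sigma\sigma_i^a$ and $\gamma$ by $\gamma\exp(bw_i)$. Both new factors are central modulo $K_{i+1}$, so the claim holds for $i+1$.

For $i=d+1$, we obtain $k\sigma o=\exp(t_1w_1)\cdots\exp(t_dw_d)ho$. Each $w_i$ induces a bounded vector field on the compact manifold $X$. Hence the distance from $k\sigma o$ to $ho$ is at most $C_1/N$, where $C_1$ exceeds the sum of the bounds.
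\end{proof}

\section{Simultaneous approximation in nilsystems}\label{sec:nil}

\subsection{The obstruction in a Weyl system}

We begin with the example that explains the definition of the modulus. Fix an irrational $\alpha\in\R$. Let $W_s$ be the set of additive homomorphisms $x:\{P\in\Z[z]\mid\deg P\leq s\}\to\T$ with $x(1)=\alpha$, and define $(Tx)(P)=x(P(z+1))$. In the coordinates $x(z),\dots,x(z^s)$, this is a unipotent affine map of the flat torus $\T^s$, and so a nilsystem. For non-constant $P$, the sequence $m\mapsto(T^mx)(P)$ is a polynomial with irrational leading coefficient. By Weyl's theorem, $W_s$ is totally minimal.

\begin{lemma}\label{lem:weyl}
Let $F$ be admissible with $N=N_s(F)<\infty$. For all $x\in W_s$ and $y\in\sa(x,F)$, we have $Ny(z)=Nx(z)$. In particular, $\sa(x,F)$ is not $\delta$-dense for any $\delta<1/(2N)$.
\end{lemma}

\begin{proof}
Setting $n=m$ in \eqref{eq:relation} and applying $x$ gives $Nx(z)=\sum_i(T^{p_i(m)}x)(P_i)$. Let $m$ run along a sequence for which every $T^{p_i(m)}x$ tends to $y$. By \eqref{eq:sum}, the right side tends to $\sum_iy(P_i)=Ny(z)$.
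\end{proof}

\subsection{Typical points: proof of Theorem~\ref{thm:A}}

We keep the notation of Section~\ref{sec:model}, including the integer $s$. Assume first that $F$ is finite. Fix $q\in F$, and let $N$ and $\psi$ be as in Lemma~\ref{lem:dual}. The set $E=\{-q\}\cup(F-q)$ has a common zero, and $-q\notin F-q$. Put
\[
H=H(E,\zeta_*,\fk)\leq K^E,\qquad\Sigma=\big\{\beta_{-q}\ \big|\ \beta\in H,\ \beta_f\in\Gamma\text{ for all }f\in F-q\big\}.
\]
Then $\Sigma$ is a subgroup of $K$. Write $o=\exp(-j\zeta_*)\Gamma$, so that $X_{-j}=Ko$.

\medskip\noindent\emph{Step 1: $(ko,k\sigma\Gamma)\in\cR(F;I)$ for all $k\in K$ and $\sigma\in\Sigma$.}

Let $h$ be as in Lemma~\ref{lem:generic}, let $\beta\in H$ witness that $\sigma\in\Sigma$, and let $Q\in\N$. We have $T^th\Gamma=h\exp(t\Ad(h^{-1})\xi)\Gamma$. By \eqref{eq:zetastar} and the hypothesis on $I$, the point $\exp(f(I)\zeta_*)\Gamma$ is the identity coset for $f\in F-q$, and it is $o$ for $f=-q$. Apply Theorem~\ref{thm:orbit} with $\zeta_*$, $\fk$, and $cQ$ in the roles of $\zeta$, $V$, and $Q$. It yields $m_i\in\N^r$ with $m_i\equiv I\pmod Q$ such that
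\[
x_i:=T^{-q(m_i)}h\Gamma\longrightarrow h\sigma o,\qquad T^{p(m_i)}x_i\longrightarrow h\beta_{p-q}\Gamma=h\Gamma\quad(p\in F).
\]
Thus $(h\sigma o,h\Gamma)\in\cR(F;I)$. The group $\Sigma$ does not depend on $h$, and $\cR(F;I)$ is closed, so this holds for all $h\in K$ and $\sigma\in\Sigma$. Now apply it to $k\sigma$ and $\sigma^{-1}$ in place of $h$ and $\sigma$.

\medskip\noindent\emph{Step 2: with $\theta=\psi(-q)$, the group $\Sigma$ meets $\exp(\theta w_i)K_{i+1}$ for each $i$.}

For $b\geq0$, define $\varphi_b:\R[n]\to\R$ by $\varphi_b(g)=\psi(gz^b)$. Note that $\varphi_b(1)=0$. With $A$ defined by \eqref{eq:A} using $D_*$, the vector
\[
B=\sum_{b=0}^{s-1}A\Big(\varphi_b,\frac{D_*^bw_i}{b!}\Big)
\]
belongs to the Lie algebra of $H$. Since $D_*^sw_i=0$ and $\psi(z^l)=0$, the binomial theorem gives
\[
B_f=\sum_{b\geq0}\sum_{a\geq1}\frac{\psi(f^az^b)}{a!\,b!}D_*^{a+b-1}w_i=\sum_{l=1}^s\psi\big((z+f)^l\big)\,\frac{D_*^{l-1}w_i}{l!}\qquad(f\in E).
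\]
For $f\in F-q$, Lemma~\ref{lem:dual} and \eqref{eq:scaling} show that $B_f\in\Lambda$, so $\exp B_f\in\Gamma$. Therefore $\exp B_{-q}\in\Sigma$. Finally, $B_{-q}\in\theta w_i+\fk_{i+1}$, because $D_*\fk_i\subseteq\fk_{i+1}$.

\medskip\noindent\emph{Step 3: conclusion.}

Let $x=ko\in X_{-j}$. By Step 1, the set $\{y\mid(x,y)\in\cR(F;I)\}$ contains $k\Sigma o_0$. By Step 2 and Lemma~\ref{lem:dense}, it is $C_1/N$-dense in $X_0$. If $j=0$, it contains $ko_0=x$.

The relation $\cR(F;I)$ is $T\times T$-invariant, and the maps $T^b$, $0\leq b<c$, are Lipschitz on components. Hence there is $C$, depending only on the system, such that for every $x\in X$, the set $\{y\mid(x,y)\in\cR(F;I)\}$ is $C/N$-dense in the component of $T^jx$. It contains $x$ if $j=0$. When $N_s(F)=\infty$, this holds for all $N$, and the set, being closed, contains the whole component. Lemma~\ref{lem:baire} now proves the theorem for finite $F$.

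For general $F$, the set $\sa(x,F;I)$ is the intersection of the compact sets $\sa(x,F';I)$ over the non-empty finite $F'\subseteq F$, and these decrease as $F'$ grows. Since $N_s(F')\geq N_s(F)$, each of them meets every closed ball of radius $C/N_s(F)$ in the component of $T^jx$. By compactness, so does their intersection. If $j=0$, they all contain $x$.\qed

\subsection{Arbitrary points: proof of Theorem~\ref{thm:B}}

As in \cite{Gla}, part (I) uses the periodicity of rational polynomial orbits \cite{Lei3,GT}. Theorem~\ref{thm:orbit} lets us treat all degrees at once, and Lemma~\ref{lem:dense} supplies the uniformity in $t$.

\begin{proof}[Proof of (I)]
Use the coordinates of Section~\ref{sec:model} with $x_0=x$. Choose $M\in\N$ with $C_1/M\leq\delta$. Let $\Gamma'$ be generated by $\Gamma$, $\exp\zeta$, and the elements $\exp(w_i/M)$. Put
\[
\Sigma=\Gamma'\cap K\subseteq\exp\fk_\Q,\qquad S=\bigcup_j\Sigma o_j.
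\]
The set $S$ is finite by (N3). Since $\exp\zeta$ normalizes $\Sigma$, it preserves $S$. Thus $T^tS=\Phi(t)S$, where $\Phi(t)=\exp(t\xi)\exp(-t\zeta)\in K$. By Lemma~\ref{lem:dense}, $T^tS$ is $\delta$-dense in $X$ for every $t\in\Z$. As $\sa(T^tx,F;I)=T^t\sa(x,F;I)$, it remains to find $N$ such that $S\subseteq\bigcup_{I=1}^N\sa(x,\cP_{N,a};I)$ for all $a$ coprime to $N$.

For $\nu\in\N$ and $w\in V\cap\fg_\Q$, define $\beta_{\nu,w}:n\Z[n]\to K$ by
\[
\beta_{\nu,w}(p)=\exp\Big(\sum_{l\geq1}\frac{\kappa_\nu(p^l)}{l!}D^{l-1}w\Big).
\]
Let $\mathcal H$ be the group that these maps generate under pointwise multiplication. The restriction of any $\beta\in\mathcal H$ to a finite set $E$ belongs to $H(E,\zeta,V)$. Since $\beta_{\nu,w}(n)=\exp(D^{\nu-1}w/\nu!)$, fact (N4) shows that each element of $\exp\fk_\Q$ equals $\beta(n)$ for some $\beta\in\mathcal H$.

For each $y\in S$, we can therefore fix $\beta\in\mathcal H$ and $j$ with $y=\beta(n)o_j$. For $g\in n\Z[n]$, the vector $\log\big(\beta(n)^{-1}\beta(n+g)\big)$ is a polynomial in finitely many coefficients of $g$. This polynomial has coefficients in $\fg_\Q$ and no constant term. By (N2), for all sufficiently divisible $N$,
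\begin{equation}\label{eq:periodic}
\beta(p)o_j=y\qquad\text{for all }p\in\cP_{N,1}.
\end{equation}
Fix $N\geq2$ that works for every $y\in S$ and satisfies $\exp(N\zeta)\in\Gamma$.

Let $aa'\equiv1\pmod N$, and let $y$, $\beta$, and $j$ be as above. Define $\beta'(p)=\beta(p(a'n))$. Then $\beta'\in\mathcal H$, because $\beta_{\nu,w}(p(a'n))=\beta_{\nu,(a')^\nu w}(p)$. Choose $I\in\{1,\dots,N\}$ with $aI\equiv j\pmod N$. For $p\in\cP_{N,a}$, we have $p(a'n)\in\cP_{N,1}$ and $p(I)\equiv j\pmod N$. By \eqref{eq:periodic}, $\beta'(p)\exp(p(I)\zeta)\Gamma=y$. Theorem~\ref{thm:orbit}, applied to the finite subsets of $\cP_{N,a}$ and all multiples $Q$ of $N$, gives $y\in\sa(x,\cP_{N,a};I)$.
\end{proof}

Taking $m\equiv I\pmod{IN}$, we see that every translate of a nil-Bohr set is multiplicatively thick in a coset of one and the same semigroup $N\Z+1$. This is the second part of \cite[Question~6.6]{Gla}.

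\begin{proof}[Proof of (II)]
In $W_2=\T^2$, we have $T^m(x_1,x_2)=(x_1+m\alpha,\ x_2+2mx_1+m^2\alpha)$. Put $\beta=\alpha/(2N^2)\in\R$ and $x=(\beta/2,0)$. Suppose that $T^{fm_i}x\to y$ for each $f\in\{1,N+1,2N+1\}$. After passing to a subsequence, $m_i\beta\to u$ and $m_i^2\alpha\to w$ in $\T$. For these three values of $f$,
\[
y=\big(x_1+2N^2fu,\ fu+f^2w\big).
\]
The first and second differences of the second coordinate give $Nu+N(N+2)w=0$ and $2N^2w=0$. Multiplying the former by $2N$ and using the latter, we get $2N^2u=0$. Hence $y_1=x_1$.
\end{proof}

\section{Polynomial thickness of return-time sets}\label{sec:return}

\subsection{General minimal systems: proof of Theorem~\ref{thm:C}}

Let $(X,T)$ be minimal, and let $\pi:X\to X_\infty$ be its maximal infinite-step pro-nilfactor. The system $X_\infty$ is an inverse limit of minimal nilsystems \cite[Thm.~3.6]{DDMSY}. Factor maps of minimal systems are \emph{semiopen}: images of non-empty, open sets have non-empty interior (see \cite[Sec.~2.1]{Gla}). For an open set $U\subseteq X$, let $\widehat U$ denote the interior of $\pi U$. We use Qiu's theorem in the following form.

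\begin{theorem}[{\cite[Thm.~B]{Qiu}, as stated in \cite[Thm.~1.1]{GKLMRR}}]\label{thm:qiu}
Let $U_1,\dots,U_k\subseteq X$ be non-empty and open, and let $g_1,\dots,g_k\in\Z[t]$ have pairwise non-constant differences. If $\bigcap_iT^{-g_i(t)}\widehat{U_i}\neq\emptyset$ for some $t\in\Z$, then $\bigcap_iT^{-g_i(t')}U_i\neq\emptyset$ for some $t'\in\Z$.
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $F$ be finite and admissible, and let $U,V\subseteq X$ be non-empty and open. If $O(\widehat U,F,I,Q)$ meets $\widehat V$, then $O(U,F,I,Q)$ meets $V$.
\end{lemma}

\begin{proof}
Choose $m_0\in\N^r$ with $m_0\equiv I\pmod Q$ and $\widehat V\cap\bigcap_{p\in F}T^{-p(m_0)}\widehat U\neq\emptyset$. The difference of two distinct members of $F\cup\{0\}$ is a non-zero polynomial with a zero, and so it is non-constant. Choose $b\in\N^r$ at which none of the top-degree homogeneous parts of these differences vanishes, and put $m(t)=m_0+Qt^2b$. The polynomials $p(m(t))$, $p\in F\cup\{0\}$, have pairwise non-constant differences, and the hypothesis of Theorem~\ref{thm:qiu} holds at $t=0$. Hence $V\cap\bigcap_{p\in F}T^{-p(m(t'))}U\neq\emptyset$ for some $t'\in\Z$. Note that $m(t')\in\N^r$ and $m(t')\equiv I\pmod Q$.
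\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\mathcal U$ and $\Omega$ be as in Lemma~\ref{lem:baire}.

(I) We may assume that $U\in\mathcal U$. There are a factor map $\rho:X_\infty\to Y$ onto a minimal nilsystem and a non-empty, open $B\subseteq Y$ with $\rho^{-1}B\subseteq\widehat U$. The set $B$ contains a closed ball of some radius $\delta>0$ in some component $Y_0$ of $Y$. Let $c$, $s$, $C$, and $\Omega_Y$ be given by Theorem~\ref{thm:A} for $Y$. Choose $N_0\geq C/\delta$, and define $\iota$ by $\rho\pi x\in T^{\iota(x)}Y_0$.

Let $x,F,I,Q$ be as in the statement, and let $j\equiv-\iota(x)\pmod c$. By Lemma~\ref{lem:baire}, it suffices to show that $O(U,F,I,Q)$ meets every open neighborhood $V$ of $x$ on which $\iota$ is constant. The set $\rho\widehat V\subseteq T^{-j}Y_0$ has non-empty interior, so there is $x'\in\widehat V$ with $\rho x'\in\Omega_Y$. By Theorem~\ref{thm:A}, $\sa(\rho x',F;I)$ is $\delta$-dense in $Y_0$, and so it meets $B$. Hence $\rho x'\in O(B,F,I,Q)$, and therefore $x'\in O(\widehat U,F,I,Q)$. Lemma~\ref{lem:lift} completes the argument.

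(II) If $X$ is totally minimal, then so is each nilsystem factor $Y$, and hence $c=1$. Let $F$ be finite and admissible, let $I$ and $Q$ be arbitrary, and let $U$ be non-empty and open. Take $\rho$, $Y$, and $B$ as above, and choose $x'\in X_\infty$ with $\rho x'\in\Omega_Y\cap B$. By the last assertion of Theorem~\ref{thm:A}, $x'\in\widehat U\cap O(\widehat U,F,I,Q)$. Lemma~\ref{lem:lift} shows that $O(U,F,I,Q)$ meets $U$. As $U$ is arbitrary, $\cR(F;I)$ contains the diagonal. Lemma~\ref{lem:baire} gives the result for finite $F$, and hence for all $F$.
\end{proof}

\subsection{Congruence classes: proof of Theorem~\ref{thm:D}}

Theorem~\ref{thm:C} shows that (I) implies (II), because the finite subsets of $F_k$ have modulus at least $N_s(F_k)$.

Suppose that (I) fails. There are $s,N\in\N$ such that $N_s(F_k)=N$ for infinitely many $k$. Let $\|\cdot\|$ denote the distance to $0$ in $\T$, put $\varepsilon=2^{-s-2}/N$, and define
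\[
U=\big\{y\in W_s\ \big|\ \|y(z^l)\|<\varepsilon\text{ for }1\leq l\leq s\big\}.
\]
Let $F=F_k$ for one such $k$, and suppose that $R(x,U)$ is $F$-thick. Since $F$ is countable, there is a sequence $(m_i)$ along which, for each $p\in F$, the points $T^{p(m_i)}x$ converge to some $y_p\in\overline U$.

Fix $p,q\in F$ and $1\leq l\leq s$. As $F$ is a coset, we can consider the sequence
\[
b\longmapsto y_{q+b(p-q)}(z^l)=\lim_{i\to\infty}x\Big(\big(z+q(m_i)+b(p-q)(m_i)\big)^l\Big),\qquad b\in\Z.
\]
Its differences of order $s+1$ vanish. Lift it to a sequence in $[-\varepsilon,\varepsilon]$. The differences of order $s+1$ of the lift are integers of size at most $2^{s+1}\varepsilon<1$, so they vanish too. The lift is thus a bounded polynomial, and so it is constant.

We conclude that $y_p=y_q$ for all $p\in F$, so $y_q\in\sa(x,F)$. Lemma~\ref{lem:weyl} gives $\|Nx(z)\|\leq N\varepsilon<1/4$. Hence, for infinitely many $k$, the set $R(x,U)$ fails to be $F_k$-thick at every point of the non-empty, open set $\{x\mid\|Nx(z)\|>1/4\}$. So (II) fails.\qed

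\subsection{Piecewise syndetic sets: proof of Theorem~\ref{thm:E}}

Let $T$ be the left shift on $\{0,1\}^\Z$. Since $A$ is piecewise syndetic, the orbit closure of its indicator function contains a sequence in which $1$ occurs with bounded gaps. Let $X$ be a minimal subset of the orbit closure of that sequence. The open set $U=\{x\in X\mid x(0)=1\}$ is non-empty. Let $c,s,N_0$, and $\Omega$ be given by Theorem~\ref{thm:C}, and fix $x\in\Omega$.

Let $F$ be as in the statement, and let $L\in\N$. For $1\leq b\leq L$, the point $T^bx$ lies in $\Omega$, so there is $m_b\in\N^r$ with $x(b+p(m_b))=1$ for all $p\in F$. These are conditions on finitely many coordinates of $x$, so some shift of the indicator function of $A$ satisfies them too. That is, for some $t\in\Z$, we have $t+b+p(m_b)\in A$ for all $1\leq b\leq L$ and $p\in F$.

If $F\subseteq\cD_{N,1}$, then its members need not agree modulo $c$ at a given $I$, so the last assertion of the theorem requires us to check the congruence hypothesis; it is to be read subject to that hypothesis. The modulus condition holds for all $N\geq\max(2,N_0)$ by Lemma~\ref{lem:examples}. The congruence hypothesis holds, with $I=j$, as soon as every $p\in F$ is congruent to $n$ modulo $c$ coefficient by coefficient. This is automatic when $c=1$, and it is automatic for $F\subseteq\cP_{N,1}$ when $c\mid N$.\qed

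\medskip
The same proviso applies to the two mentions of the larger family $\cD_{N,a}$ after Theorems~\ref{thm:A} and~\ref{thm:C}. They hold as written when $c=1$. For general $c$ dividing $N$, they hold for the subfamily
\[
(N\Z+a)n+c\,n^2\Z[n],
\]
which contains $\cP_{N,a}$, has modulus $N$ in every order, and satisfies $p(I)\equiv aI\pmod c$ for all of its members $p$ and all $I$.

\section{Related results and open ends}\label{sec:open}

\subsection{Inverse limits of nilsystems}

Question~6.8 of \cite{Gla} asks whether, in every minimal system, some point satisfies the conclusion of Theorem~\ref{thm:G1}~(I). The answer is no. In a rotation on a compact abelian group, if $y\in\sa(x,\{n,(N+1)n\})$, then $(N+1)(y-x)=y-x$, and so $N(y-x)=0$. If the group is torsion-free, then $\sa(x,\cL_{N,1})\subseteq\{x\}$ for all $x$ and $N$. The $2$-adic odometer is a minimal example, and a minimal rotation of the dual group of $\Q$ is a totally minimal one.

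Thus Theorem~\ref{thm:A} does not extend to inverse limits of nilsystems. (The passing remark in \cite[Sec.~1.1]{Gla} on rotations of compact abelian groups must also exclude such groups.) Theorem~\ref{thm:C} survives because its target is an open set and not a point.

\subsection{Open ends}

We have not decided whether Theorem~\ref{thm:G2} holds at every point when $N$ may depend on the point \cite[Question~6.7]{Gla}. Our results also concern a single transformation. The following question is in the spirit of \cite[Question~6.10]{Gla}.

\begin{question}
Let $\Z^d$ act minimally on $X$ by homeomorphisms $T^m$, and let $U\subseteq X$ be non-empty and open. Is there $N\in\N$ such that, for all non-empty, open $V$ and all integer matrices $M_1,\dots,M_k$ congruent to the identity modulo $N$, some $m\in\Z^d$ satisfies $V\cap T^{-M_1m}U\cap\dots\cap T^{-M_km}U\neq\emptyset$?
\end{question}

\end{document}
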